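\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\ih}{i\hbar}

\begin{document}

\begin{center}
{\Large\bf Superfield generating equation for arbitrary\\[2mm]
quantum master-transformations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The superfield generating equation of Batalin and Lavrov accepts only those generators of quantum master-transformations which obey a quadratic constraint. We remove this restriction for any number $N$ of anticommuting odd Laplacians, including the $Sp(1)$ and $Sp(2)$ cases. After one spectator field is added, an explicit formula converts an arbitrary generator into a nilpotent one, which has a classical limit and gives the same evolution of the original states. The spectator cannot be dropped: for every $N$, some exact Hamiltonian has no supercharge in the original variables. We also convert any finite-dimensional Lie algebra of exact Hamiltonians of ghost number zero as a whole. The composition law of the generators then becomes a Lie bracket, with no higher quantum antibrackets.
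\end{abstract}

\section{Introduction}

The field-antifield formalism \cite{BV,BV1} encodes a gauge theory in a solution of the quantum master equation, written in terms of an odd Laplacian $\Delta$. Its $Sp(2)$ version \cite{BLT} has two anticommuting Laplacians, and a version with three BRST symmetries is also known \cite{BS}. Solutions are changed into one another by quantum master-transformations. These are exponentials of exact operators, built from an arbitrary Fermion $F$ in the $Sp(1)$ case and from an arbitrary Boson $B$ in the $Sp(2)$ case \cite{BLT,BT,BL0}.

Batalin and Lavrov \cite{BL} obtained such transformations as the evolution defined by a superfield Schroedinger equation. In their construction the generator is no longer arbitrary. It must satisfy
\begin{equation}\label{old}
[\Delta,[F,F]]=0\qquad\mbox{or}\qquad
[\Delta^a,(B,B)^b]+(a\leftrightarrow b)=0,
\end{equation}
where $(\ ,\ )^a$ is the quantum antibracket \cite{BM}. The explicit solutions given in \cite{BL} are functions $F$ of fields and antifields, and functions $B$ of fields alone. The sequel \cite{BL1} keeps to these two classes. Besides, the composition law of \cite{BL} obeys the Jacobi identity only up to a 3-antibracket, and its $Sp(2)$ form singles out one of the two Laplacians.

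In the present paper we lift these restrictions for all $N$. Our main result, in Section 3, is that an arbitrary generator with Hamiltonian $H$ can be converted into a nilpotent generator with Hamiltonian exactly $p+H$. Here $p$ is the momentum of one added field, on which the original states do not depend. Thus every master-transformation comes from a superfield generating equation. Section 4 gives the $Sp(1)$ and $Sp(2)$ formulae. In Section 5 we convert a Lie algebra of Hamiltonians as a whole and obtain a strict composition law. In Section 6 we show that the Hamiltonian cannot, in general, be reproduced without new variables, so that one spectator field is the exact minimum.

The closest earlier construction is that of Batalin and Marnelius \cite{BM1}. For $N=1,2$ they adjoin group parameters with superpartners and use group elements commuting with the extended charges. We take both devices from them. What we add is a group element for which all dependence on the superpartners cancels from the Hamiltonian. The multiplets for general $N$ are those of \cite{DM,KS}. At $N=1$, our conjugation is akin to the Kalkman transformation \cite{K} and to its extension to actions up to homotopy \cite{AS}, which was applied to the field-antifield formalism in \cite{M}. The word ``conversion'' is borrowed from the theory of second-class constraints \cite{BF}.

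As in \cite{BL}, the treatment is algebraic. We work with finitely many variables, and series in the time and in the spectator variables are formal.

\section{Superfield generating equation with $N$ supercharges}

Let $\Delta^a$, $a=1,\dots,N$, be Fermion operators with $[\Delta^a,\Delta^b]=0$, where $[\ ,\ ]$ is the supercommutator. The quantum master equations are
\begin{equation}\label{QME}
\Delta^a\Psi=0,\qquad \Psi=\exp\{iW/\hbar\}.
\end{equation}
We use the notation
\begin{equation}
\{X,Y\}=(\ih)^{-1}[X,Y],\qquad \hat X=\{X,\cdot\,\},\qquad d^a=\{\Delta^a,\cdot\,\}.
\end{equation}
An operator is called \emph{regular} if it has no negative powers of $\hbar$ when written as an ordered function of co-ordinates and momenta. The bracket $\{\ ,\ \}$ preserves regularity and reduces to the Poisson bracket at $\hbar=0$. We take the $\Delta^a$ to be regular.

The $d^a$ are anticommuting odd derivations. For $I=\{a_1<\dots<a_k\}$ put $d^I=d^{a_k}\cdots d^{a_1}$, and denote the complement of $I$ by $I^c$. Define
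\begin{equation}
\bd=d^N\cdots d^1,\qquad \bD=\Delta^N\cdots\Delta^1,\qquad
d_a=(-1)^{N-a}d^{\{a\}^c},
\end{equation}
so that $d^ad_b=\delta^a_b\,\bd$. A \emph{generator} is any operator $B$ of parity $N$ mod $2$. It defines a Boson $H$ and Fermions $F_a$,
\begin{equation}\label{HF}
H=\bd B,\qquad F_a=d_aB,\qquad d^aH=0,\qquad d^aF_b=\delta^a_bH.
\end{equation}
On a solution of (\ref{QME}), only the term of $\bd B$ with all Laplacians on the left survives:
\begin{equation}\label{onshell}
(\bd B)\Psi=(\ih)^{-N}\bD B\Psi .
\end{equation}
The operator $\exp\{tH/\ih\}$ commutes with the $\Delta^a$. It is the master-transformation generated by $B$.

Fix a constant, symmetric, invertible matrix $g^{ab}$. The generating equation for a superfield $\Psi(t,\tau_1,\dots,\tau_N)$ is
\begin{equation}\label{GE}
(\ih D^a-Q^a)\Psi=0,\qquad
D^a=\frac{\partial}{\partial\tau_a}+g^{ab}\tau_b\frac{\partial}{\partial t},\qquad
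Q^a=\Delta^a-g^{ab}F_b .
\end{equation}
For any constant Fermion operators $Q^a$, a second application of $D^b$ gives
\[
2(\ih)^2g^{ab}\partial_t\Psi=-[Q^a,Q^b]\Psi .
\]
So, for (\ref{GE}) to yield $\ih\,\partial_t\Psi=H\Psi$ with arbitrary initial data, one needs
\begin{equation}\label{SUSY}
[Q^a,Q^b]=-2\ih\,g^{ab}H .
\end{equation}
By (\ref{HF}), for the charges in (\ref{GE}) this is equivalent to
\begin{equation}\label{adm}
[F_a,F_b]=0 .
\end{equation}
We call $B$ \emph{admissible} if (\ref{adm}) holds. For $N=1$ we have $B=F$, and (\ref{adm}) implies the first condition in (\ref{old}). For $N=2$, with $\varepsilon_{12}=-1$, we have $F_a=\varepsilon_{ab}d^bB$ and $H=\frac12\varepsilon_{ab}d^ad^bB$. Then (\ref{GE}) is the equation of \cite{BL}, and (\ref{adm}) is exactly the second condition in (\ref{old}).

For admissible $B$, the general solution of (\ref{GE}) is
\begin{equation}\label{sol}
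\Psi=\exp\{\tau_aQ^a/\ih\}\,\Psi_0(t),\qquad \ih\,\partial_t\Psi_0=H\Psi_0 .
\end{equation}
Indeed, applying $d^a$ to $[F_a,F_a]=0$ (no sum) gives $[H,F_a]=0$, so $H$ commutes with the $Q^a$. Differentiating the exponential and using (\ref{SUSY}), we find
\[
\ih\,\partial\Psi/\partial\tau_a=(Q^a-g^{ab}\tau_bH)\Psi ,
\]
which is (\ref{GE}). Conversely, (\ref{GE}) implies $\ih\,\tau_a\partial\Psi/\partial\tau_a=\tau_aQ^a\Psi$, and this determines $\Psi$ from its value at $\tau=0$.

\section{Spectator field and general nilpotency}

We first describe the standard multiplet of a field $x$. It consists of canonical pairs labelled by the subsets $I\subset\{1,\dots,N\}$,
\begin{equation}
\{x^I,\pi_J\}=\delta^I_J,\qquad \varepsilon(x^I)=\varepsilon(x)+|I|,\qquad
x^\emptyset=x,\qquad \pi_\emptyset=p .
\end{equation}
Its Laplacians are
\begin{equation}\label{std}
\Delta^a_x=-\sum_I(-1)^{\varepsilon(x^I)}x^{aI}\pi_I .
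\end{equation}
Here $x^{aI}=0$ for $a\in I$, and otherwise $x^{aI}=\pm x^{I\cup\{a\}}$, with the sign of $d^ad^I=\pm d^{I\cup\{a\}}$. One finds $d^ax^I=x^{aI}$, so $x^I=d^Ix$. The bracket of two operators (\ref{std}) is a sum of terms $x^J\pi_I$ and commutes with every $x^I$, hence it vanishes.

The $\pi_I$ with $I\ne\emptyset$ are the antifields. States are functions of $x$ and the antifields, and $x^I=\ih\,\partial/\partial\pi_I$ for $I\neq\emptyset$. In particular, $\Delta^a_x$ annihilates states which contain no antifields. Up to normalization, (\ref{std}) is the usual odd Laplacian for $N=1$ and the operator of \cite{BLT} for $N=2$.

Define $\bar x=\pm\pi_{\{1,\dots,N\}}$, with the sign fixed by
\begin{equation}\label{bar}
\bd\bar x=p,\qquad\mbox{so that}\qquad d^I\bar x=\pm\pi_{I^c}.
\end{equation}
Let $x$ be a Boson. For operators linear in the canonical variables we have $\{d^aX,Y\}=-(-1)^{\varepsilon(X)}\{X,d^aY\}$. Using this $N$ times gives $\{\bd x,\bar x\}=(-1)^N$. The variable $\bd x$ is the only one which fails to commute with $\bar x$. Therefore
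\begin{equation}\label{key}
\{\bd(f(x)X),\bar x\}=f'(x)X
\end{equation}
whenever $X$ has parity $N$ and all $d^IX$ commute with $\bar x$. Indeed, $\bd x$ enters $\bd(fX)$ only through the term $(\bd x)f'X$.

Now return to arbitrary $\Delta^a$ and an \emph{arbitrary} generator $B$, with $H=\bd B$. Add the multiplet of one Boson field $s$, the spectator, and replace $\Delta^a$ by $\Delta^a+\Delta^a_s$. We keep the notation $d^a$, $\bd$ for the extended derivations. The extended operators are power series in the $s^I$ and polynomials in the $\pi_I$. They act on states which are power series in $s$ with coefficients polynomial in the spectator antifields.

For $0\le u\le1$ define
\begin{equation}\label{CG}
C_u=\sum_{n\ge0}\frac{u^ns^{n+1}}{(n+1)!}\,\hat H^nB,\qquad G_u=\bd C_u ,
\end{equation}
and let $U_u$ solve
\begin{equation}\label{U}
\ih\,\partial_uU_u=G_uU_u,\qquad U_0=1 .
\end{equation}
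The Boson $G_u$ vanishes when all $s^I$ do. So (\ref{U}) has a unique solution, order by order in the $s^I$, and this solution is invertible. Our main result is the following.

\medskip\noindent
\emph{For every $N$ and every generator $B$, the operator $\tilde B=U_1\bar s\,U_1^{-1}$ satisfies}
\begin{equation}\label{main}
[d^I\tilde B,d^J\tilde B]=0\quad\mbox{\emph{for all }}I,J,\qquad\quad \bd\tilde B=p+H .
\end{equation}
\emph{In particular, it is admissible. It has the form $\tilde B=\bar s+Y_1$, where}
\begin{equation}\label{Y}
\partial_uY_u=e^{us\hat H}B+\{G_u,Y_u\},\qquad Y_0=0 .
\end{equation}
\emph{The series $Y_1$ begins with $B$, and each of its coefficients is a finite rational combination of multiple brackets of the $d^IB$. Hence $\tilde B$ is regular if $B$ is.}
\medskip

To prove this, note first that $d^aG_u=0$. So $d^aU_u$ solves the linear equation (\ref{U}) with zero initial value, and
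\begin{equation}\label{closed}
d^aU_u=0 .
\end{equation}
Consequently $d^I\tilde B=U_1(d^I\bar s)U_1^{-1}$. By (\ref{bar}), the $d^I\bar s$ commute with each other, which gives the first equation in (\ref{main}).

Next, (\ref{CG}) implies $\partial_sC_u=B+u\hat HC_u$. Both $\partial_s=\{\cdot\,,p\}$ and $\hat H$ commute with $\bd$, because $d^ap=d^aH=0$. Applying $\bd$, we obtain the zero-curvature condition
\begin{equation}\label{flat}
\partial_sG_u=H+u\{H,G_u\}.
\end{equation}
Put $R_u=\ih\,\partial_sU_u-uHU_u$. By (\ref{U}) and (\ref{flat}),
\begin{align}
\ih\,\partial_uR_u&=\ih(\partial_sG_u)U_u+\ih\,G_u\partial_sU_u-\ih HU_u-uHG_uU_u\nonumber\\
&=u[H,G_u]U_u+\ih\,G_u\partial_sU_u-uHG_uU_u=G_uR_u .
\end{align}
Since $R_0=0$, we have $R_u=0$. At $u=1$ this gives
\begin{equation}
\bd\tilde B=U_1pU_1^{-1}=p+\ih(\partial_sU_1)U_1^{-1}=p+H ,
\end{equation}
which is the second equation in (\ref{main}).

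Finally, $Y_u=U_u\bar sU_u^{-1}-\bar s$ obeys $\partial_uY_u=\{G_u,\bar s\}+\{G_u,Y_u\}$. By (\ref{key}),
\[
\{G_u,\bar s\}=\partial_sC_u=e^{us\hat H}B,
\]
and we arrive at (\ref{Y}). As $G_u$ has no term of order zero in the $s^I$, equation (\ref{Y}) expresses each order of $Y_u$ through brackets of lower orders with coefficients of $G_u$. Those coefficients are rational multiples of the operators $u^n\hat H^nd^IB$. This completes the proof.

Let $\Psi$ be any original state, not necessarily a solution of (\ref{QME}). Then $\Delta^a_s\Psi=p\Psi=0$. By (\ref{sol}) and (\ref{main}), the generating equation built on $\tilde B$, with initial value $\Psi$, has the zero component
\begin{equation}\label{evol}
\Psi_0(t)=\exp\{tH/\ih\}\Psi .
\end{equation}
So \emph{every master-transformation is the evolution defined by a superfield generating equation.} The spectator variables occur only in the higher components of the superfield, and the same $\tilde B$ serves for all $g^{ab}$.

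Both properties of $U_1$ are needed. The operator $\exp\{sH/\ih\}$ also takes $p$ into $p+H$, but violates (\ref{closed}). The operator $\exp\{\bd(sB)/\ih\}$, of the type used in \cite{BM1}, obeys (\ref{closed}), but already for $N=1$ it takes $p$ into $p+H+\frac12s^1\{F,H\}+\cdots$.

One can now say exactly which formal deformations of a solution $\Psi$ of (\ref{QME}) are reached by (\ref{evol}). With $\varphi(X)=(e^X-1)/X$, equation (\ref{onshell}) gives
\begin{equation}
e^{H/\ih}\Psi=\Psi+\bD(\chi\Psi),\qquad
\chi=(\ih)^{-N-1}\Psi^{-1}\varphi(H/\ih)B\Psi .
\end{equation}
If $B$ is a function of fields and antifields, then $\chi=(\ih)^{-N-1}B+O(B^2)$. This relation can be inverted order by order in a deformation parameter. Hence the deformations reached are precisely the $\bD$-exact ones. The inversion is a standard argument; the new point is that the resulting $B$ need not be admissible.

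\section{$Sp(1)$ and $Sp(2)$ symmetric constructions}

We now write out the two cases of \cite{BL} in parallel. Since $\bd\hat H^nB=0$ for $n\ge1$, the Leibniz rule gives $G_u=sH+e^{us\hat H}A_u$, with $A_u$ independent of $s$. The substitution $Y_u=e^{us\hat H}y_u$ turns (\ref{Y}) into
\begin{equation}\label{y}
\tilde B=\bar s+e^{s\hat H}y_1,\qquad \partial_uy_u=B+\{A_u,y_u\},\qquad y_0=0 .
\end{equation}

In the $Sp(1)$ case, $A_u=s^1F$ and $(s^1)^2=0$. The recursion stops after two steps:
\begin{equation}\label{Sp1}
\tilde F=\bar s+e^{s\hat H}\Big(F+\tfrac12s^1\{F,F\}\Big).
\end{equation}
This can be checked directly, using $\{s^1,\bar s\}=-1$, $d^1\{F,F\}=2\{H,F\}$ and $\{F,\{F,F\}\}=0$. One finds $\tilde F^2=0$ and $d^1\tilde F=p+H$ for any Fermion $F$.

In the $Sp(2)$ case,
\begin{equation}
A_u=s^aF_a+(\bd s)B-u\,s^1s^2\{H,B\}.
\end{equation}
In terms of the quantum antibracket $(B,B)^a=[B,[\Delta^a,B]]$, equation (\ref{y}) gives
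\begin{equation}\label{Sp2}
\tilde B=\bar s+e^{s\hat H}\Big(B-\tfrac12(\ih)^{-2}s^a\varepsilon_{ab}(B,B)^b+\cdots\Big),
\end{equation}
where the dots are of at least second order in $s^1,s^2,\bd s$. By (\ref{main}), $(\tilde B,\tilde B)^a=0$ to all orders. This is the strengthened form of (\ref{old}) considered in Section 5 of \cite{BL}. No special form of the original Laplacians was used, so the result applies to the operators $\Delta^a_+$ of that paper.

If all $d^IB$ already commute, as they do for the explicit solutions of \cite{BL,BL1}, then (\ref{y}) reduces to $\tilde B=\bar s+B$.

\section{Quantum master-transformations and their strict composition law}

From now on, the original $\Delta^a$ are sums of operators (\ref{std}) over finitely many Boson or Fermion fields, and the original operators are polynomials in the $x^I,\pi_I$. Ghost numbers are assigned by
\[
{\rm gh}\,x^I=-{\rm gh}\,\pi_I={\rm gh}\,x+|I| ,
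\]
so that ${\rm gh}\,\Delta^a=1$.

We need the operator Poincar\'e lemma, whose short proof we recall. Order each operator with all $x^I$ on the left. The $d^a$ do not mix the $x^I$ with the $\pi_I$, so they act on the ordered symbols as linear derivations. The symbols are polynomials in the variables $d^Ix$ and $d^I\bar x$. Let $j_a$ be the odd derivation which acts on these variables by the left derivative $\partial/\partial d^a$ of the Grassmann monomial $d^I$. Then
\begin{equation}\label{j}
d^aj_b+j_bd^a=\delta^a_b\,{\cal N},
\end{equation}
where ${\cal N}$ counts the polynomial degree. For operators without a constant term, it follows that
\begin{align}
d^aX=0\ \mbox{ for all }a\quad&\Rightarrow\quad X=\bd\big({\cal N}^{-N}j_1\cdots j_NX\big),\label{P1}\\
d^aX^b+d^bX^a=0\quad&\Rightarrow\quad X^a=d^aY .\label{P2}
\end{align}
To get (\ref{P1}), apply (\ref{j}) successively for $a=N,\dots,1$. To get (\ref{P2}), suppose that $X^1=\dots=X^{r-1}=0$. Then $d^aX^r=0$ for $a\le r$. So $Y_r={\cal N}^{-1}j_rX^r$ (no sum) satisfies $d^rY_r=X^r$ and $d^aY_r=0$ for $a<r$. Subtract $d^aY_r$ from $X^a$ and pass to $r+1$. The resulting $Y$ is linear in $X^a$ and is regular if $X^a$ is.

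By (\ref{P1}), the singlet part of a Hamiltonian is here just a constant. Up to that constant, Section 3 therefore covers every Hamiltonian which commutes with the $\Delta^a$.

Consider now Hamiltonians $H_\alpha=\bd B_\alpha$ of ghost number zero which represent a finite-dimensional Lie algebra $\mathfrak g$,
\begin{equation}\label{Lie}
\{H_\alpha,H_\beta\}=f_{\alpha\beta}^\gamma H_\gamma .
\end{equation}
No condition is imposed on the $B_\alpha$ themselves. Add one Boson spectator $z^\alpha$ of ghost number zero for each basis element $e_\alpha$, and regard the $z^\alpha$ as exponential co-ordinates on the formal group. Let $\ell_\alpha=\ell_\alpha^\beta(z)\partial_\beta$ be the right-invariant vector fields, with $[\ell_\alpha,\ell_\beta]=-f_{\alpha\beta}^\gamma\ell_\gamma$. Put
\begin{equation}
b_\alpha=\ell_\alpha^\beta(z)\bar z_\beta,\qquad h_\alpha=\bd b_\alpha .
\end{equation}
Let $\mu(z)$ be the left Haar density, so that $\partial_\beta(\ell^\beta_\alpha\mu)=0$. By (\ref{onshell}) and (\ref{bar}),
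\[
h_\alpha\mu=p_\beta(\ell_\alpha^\beta\mu)=0 .
\]
Thus $h_\alpha+H_\alpha$ acts on the states $\mu\Psi$ as $H_\alpha$ acts on $\Psi$. The same is true of the extended and the original Laplacians.

\medskip\noindent
\emph{There exist generators $\tilde B_\alpha$, regular if the $B_\alpha$ are, such that $\bd\tilde B_\alpha=h_\alpha+H_\alpha$ and}
\begin{equation}\label{current}
\{d^I\tilde B_\alpha,d^J\tilde B_\beta\}=
\begin{cases}
\pm f_{\alpha\beta}^\gamma\,d^{I\cap J}\tilde B_\gamma, & I\cup J=\{1,\dots,N\},\\
0, & \mbox{\emph{otherwise.}}
\end{cases}
\end{equation}
\emph{The sign depends only on $I$ and $J$, and is plus for $I=\{1,\dots,N\}$.}
\medskip

We first verify (\ref{current}) for the $b_\alpha$. Suppose that some $a$ lies outside $I\cup J$. Then both operators contain only co-ordinates whose label omits $a$ and momenta whose label includes $a$, so they commute.

Next, for a vector field $\xi$ put $b_\xi=\xi^\beta\bar z_\beta$. We have $\{\bd b_\xi,f(z)\}=-\xi f$, while (\ref{key}) gives $\{\bd b_\xi,\bar z_\beta\}=(\partial_\beta\xi^\gamma)\bar z_\gamma$. Hence
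\begin{equation}\label{vect}
\{\bd b_\xi,b_\eta\}=-b_{[\xi,\eta]},\qquad\mbox{and so}\qquad
\{h_\alpha,b_\beta\}=f_{\alpha\beta}^\gamma b_\gamma .
\end{equation}
Now let $I\cup J$ be the full set and $a\in J\setminus I$. Applying $d^a$ to the vanishing bracket $\{d^Ib_\alpha,d^{J\setminus\{a\}}b_\beta\}$ shows that $a$ can be moved from $J$ to $I$ at the cost of a sign. After all such moves, the bracket becomes
\[
\pm\{h_\alpha,d^{I\cap J}b_\beta\}=\pm f_{\alpha\beta}^\gamma d^{I\cap J}b_\gamma ,
\]
as required.

It remains to find an invertible Boson series $U$ in the $z^{\alpha I}$, with original operators as coefficients, such that
\begin{equation}\label{goal}
\ih\,L_\alpha U=H_\alpha U,\qquad d^aU=0,\qquad\mbox{where}\quad L_\alpha=\{\cdot\,,h_\alpha\}.
\end{equation}
Indeed, then $Uh_\alpha U^{-1}=h_\alpha+H_\alpha$, and $\tilde B_\alpha=Ub_\alpha U^{-1}$ inherits (\ref{current}). The derivations $L_\alpha$ act only on the spectators, commute with the $d^a$, and coincide with $\ell_\alpha$ on functions of $z$. By (\ref{Lie}), the first equation in (\ref{goal}) is solved by
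\[
V=\exp\{z^\alpha H_\alpha/\ih\}.
\]
We correct $V$ step by step so as to satisfy the second.

Give $z^{\alpha I}$ the weight $|I|$. Let $d^a_0$ be the part of $d^a$ which acts on the original variables. It preserves the weight, and the remaining part raises it by one. For any invertible solution $U$ of the first equation in (\ref{goal}), of ghost number zero, the operators $\Omega^a=\ih\,U^{-1}d^aU$ have ghost number one and obey
\begin{equation}\label{MC}
L_\alpha\Omega^a=0,\qquad d^a\Omega^b+d^b\Omega^a+\{\Omega^a,\Omega^b\}=0 .
\end{equation}
Suppose that $\Omega^a$ starts at weight $k\ge1$, with leading term $\Omega^a_k$. The part of (\ref{MC}) of weight $k$ is
\[
d_0^a\Omega_k^b+d_0^b\Omega_k^a=0 .
\]
The coefficients of $\Omega^a_k$, which are original operators, have no constant term. For $k\ge2$, this is because their ghost number is $1-k\ne0$. The case $k=1$ occurs only at the start, $U=V$, where the coefficients are combinations of the exact operators $H_\alpha$.

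So (\ref{P2}) gives $\Omega_k^a=-d_0^aY_k$, with a Boson $Y_k$ of weight $k$ and ghost number zero. The operations which produce $Y_k$ act only on the original variables, and therefore $L_\alpha Y_k=0$. The replacement $U\to U\exp\{Y_k/\ih\}$ then preserves the first equation in (\ref{goal}), while
\begin{equation}\label{gauge}
\Omega^a\ \to\ e^{-\hat Y_k}\Omega^a+\varphi(-\hat Y_k)\,d^aY_k .
\end{equation}
The new $\Omega^a$ starts at weight $k+1$ or higher. The product of all these factors stabilizes at each weight and solves (\ref{goal}). If the $B_\alpha$ are regular, then all $Y_k$ are regular, by (\ref{gauge}) and induction. Conjugation by each factor of $U$ preserves regularity, which completes the proof.

By (\ref{current}) and the antisymmetry of $f_{\alpha\beta}^\gamma$, every linear combination $c^\alpha\tilde B_\alpha$ is admissible. The product of two of the corresponding evolution operators is again of this form, with $c^\alpha$ given by the Baker--Campbell--Hausdorff series of $\mathfrak g$.

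In the $Sp(1)$ case, (\ref{current}) gives the Cartan relations, and the composition law of \cite{BL} becomes
\begin{equation}
\tilde F_\alpha\circ\tilde F_\beta
=(\ih)^{-2}(\tilde F_\alpha,\tilde F_\beta)_\Delta
=f_{\alpha\beta}^\gamma\tilde F_\gamma,\qquad [\tilde F_\alpha,\tilde F_\beta]=0 .
\end{equation}
All triple commutators of $\Delta$ with the $\tilde F_\alpha$ vanish, and with them all higher quantum antibrackets. In the $Sp(2)$ case,
\begin{equation}
\{\bd\tilde B_\alpha,\tilde B_\beta\}=f_{\alpha\beta}^\gamma\tilde B_\gamma,\qquad
(\tilde B_\alpha,\tilde B_\beta)^a=0 ,
\end{equation}
so that the two Laplacians enter on the same footing.

The result also applies, to any finite order in a parameter $\epsilon$, to an arbitrary finite family of exact Hamiltonians of ghost number zero. Indeed, modulo $\epsilon^n$ the operators $\epsilon H_\alpha$ generate a finite-dimensional Lie algebra of exact Hamiltonians, and the proof is unchanged over these coefficients.

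\section{Necessity of the spectator field}

One might hope to reproduce every exact Hamiltonian in the original variables, by allowing supercharges more general than those in (\ref{GE}). This is impossible.

\medskip\noindent
\emph{For every $N$, and for the multiplets of two Boson fields $x,y$, there is a regular polynomial generator $B$ of ghost number $-N$ with the following property. No odd linear operator $Q$, acting on polynomials or on formal power series in the fields and antifields, satisfies $Q^2=\lambda\,\bd B$ with a constant $\lambda\ne0$.}
\medskip

This excludes (\ref{SUSY}) for any $Q^a$: take $Q=c_aQ^a$ with $g^{ab}c_ac_b\ne0$. In particular, it excludes the non-nilpotent $Sp(1)$ solutions allowed by (\ref{old}).

Let $\Pi$ be the projector onto even states,
\[
\Pi=\tfrac12\Big(1+\prod_\theta(1-2\theta\partial_\theta)\Big),
\]
where $\theta$ runs over the $m$ Fermion antifields. Put
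\begin{equation}
R=\hbar^m\,\bar y\,x\bar x\,\Pi,\qquad B=x\bar x+(\ih)^NR\bD .
\end{equation}
The operator $B$ is regular and polynomial, with ghost number $-N$. Since $\bD\Delta^a=0$, we have
\begin{equation}
H=\bd B=E+M,\qquad E=\bd(x\bar x),\qquad M=\bD R\bD .
\end{equation}
The operator $E=\sum_I\pm x^I\pi_I$ is diagonal on monomials. It commutes with $x\bar x$ by (\ref{vect}), and also with $\bar y$, $\Pi$ and $\bD$. Hence $[E,M]=0$. Moreover, $M^2=0$, and $M$ vanishes on states of parity $N+1$, because $\bD$ maps these to odd states.

Take the state $v=y\bar y$, of parity $N$. By (\ref{onshell}), $E\cdot1=-\ih$, so $Ev=-\ih v$. Also, $\bD v$ is a nonzero constant. Therefore $Mv$ is a nonzero multiple of $\bd(\bar y\,x\bar x)\cdot1$. In the Leibniz expansion of the latter, the only term containing $\bar y$ itself is $\pm\bar y\,E\cdot1\ne0$. Thus
\begin{equation}\label{Jordan}
(H+\ih)v=Mv\ne0,\qquad (H+\ih)^2v=0 .
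\end{equation}

Suppose that $Q^2=\lambda H$. Then $Q$ commutes with $H$, so $(H+\ih)^2Qv=0$. The state $Qv$ has parity $N+1$, and on such states $H=E$ is diagonal. It follows that $(H+\ih)Qv=0$, that is, $QMv=0$. But then
\begin{equation}
0=Q^2Mv=\lambda HMv=-\ih\lambda\,Mv ,
\end{equation}
in contradiction with (\ref{Jordan}). This proves the claim. It agrees with Section 3, because the supercharges found there depend on $s$ and need not preserve the subspace $p\Psi=0$.

The obstruction concerns the Hamiltonian as an operator. If one asks for agreement only on solutions of (\ref{QME}) of ghost number zero, and gives up regularity, then it can be avoided. Let the states be finite sums of ghost number eigenstates, and let $\Pi_0$ project onto ghost number zero. For ${\rm gh}\,B=-N$ put $B'=B\Pi_0$. By (\ref{onshell}), $\bd B'$ and $\bd B$ agree on those solutions.

The generator $B'$ is admissible. Indeed, any $c^ad_a$ is a multiple of a product of $N-1$ linear combinations of the $d^a$. So every term of $(c^ad_aB')^2$ contains a factor $B'XB'$, where $X$ is a product of Laplacians taken from a space of dimension $N-1$. This factor can be nonzero only if ${\rm gh}\,X=N$, and then $X=0$. However, $\Pi_0$ is not a differential operator of finite order and has no classical limit, unlike the generator $\tilde B$ of Section 3.

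\section{Conclusion}

We have extended the superfield generating equation to any number of odd Laplacians and to arbitrary generators. The conversion formula (\ref{Y}) gives a nilpotent generator whose Hamiltonian is exactly $p+H$, and it preserves the classical limit. In the $Sp(1)$ and $Sp(2)$ cases it takes the forms (\ref{Sp1}) and (\ref{Sp2}), which solve the constraints (\ref{old}) identically. One spectator field always suffices, and the example of Section 6 shows that it is sometimes necessary. For a finite-dimensional Lie algebra of exact Hamiltonians of ghost number zero, the converted generators obey the strict law (\ref{current}). We have not studied the convergence of the series, or the regularization needed for infinitely many degrees of freedom.

\end{document}
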